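\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{cite}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{quest}[theo]{Question}
\newtheorem{ex}[theo]{Example}

\newcommand{\type}{\operatorname{type}}
\newcommand{\tm}{\widetilde m}

\begin{document}
\title{On the universality of $e$-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every graph is an induced subgraph of a connected graph whose chromatic symmetric function is $e$-positive. Thus, although an $e$-positive tree has maximum degree at most four, there is no forbidden induced subgraph for $e$-positivity in general. We also determine which sets of coefficients can be negative, among those indexed by partitions with a long first part. For fixed $m$ and large $n$, a set of partitions of $n$ with first part at least $n-m$ indexes exactly the negative $e$-coefficients of some graph if and only if it contains no hook. This solves a problem of Kravitz in that range. Both results come from a method that transfers the signs of a weighted coloring function to a graph with a large clique.
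\end{abstract}

\section{Introduction}

When Stanley defined the chromatic symmetric function $X_G$ in 1995, he asked for which graphs it is $e$-positive, meaning that its coefficients in the basis of elementary symmetric functions are nonnegative \cite{S95}. The best known case of this question, the Stanley--Stembridge conjecture, has since been proved by Hikita \cite{Hik}. The graphs in that conjecture have no induced claw $K_{1,3}$, and the claw is the smallest graph that is not $e$-positive. Much effort has therefore gone into relating $e$-positivity to the absence of claws and of other induced subgraphs \cite{DFvW, FHM}.

For trees, a large induced star does prevent $e$-positivity. Dahlberg, She, and van Willigenburg bounded the degrees in an $n$-vertex $e$-positive tree by $\log_2 n+1$ \cite{DSvW}. Zheng replaced this with an absolute constant, excluding vertices of degree six or more \cite{Zheng}, and Tom lowered the constant by one. All three results hold for cut vertices of general graphs. The strongest of them, and the conjecture behind them, are as follows.

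\begin{theo}[Tom \cite{Tom}]\label{th: tom}
If deleting one vertex from a connected graph leaves at least five components, then the graph is not $e$-positive.
\end{theo}

\begin{conj}[Dahlberg, She, and van Willigenburg \cite{DSvW}]\label{conj: four}
Every $e$-positive tree has maximum degree at most three.
\end{conj}

These results suggest two ways to recognize that a graph is not $e$-positive. One is to find a bad local configuration, such as a large star. The other, used by Zheng for spiders with four legs, is to compute a few well chosen coefficients. In this paper we show that neither can succeed for graphs in general. We do not settle Conjecture~\ref{conj: four}: the graphs we construct are dense and have no cut vertex. Our first main result is proved as Theorem~\ref{th: induced}.

\begin{theo*}
Every graph is an induced subgraph of a connected $e$-positive graph.
\end{theo*}

To describe the second, let $N(G)$ be the set of partitions $\lambda$ for which $e_\lambda$ has a negative coefficient in $X_G$. A \emph{hook} is a partition with at most one part larger than $1$.

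\begin{theo}[Kravitz \cite{Kra}]\label{th: kravitz}
A partition belongs to $N(G)$ for some graph $G$ if and only if it is not a hook.
\end{theo}

Kravitz asked for a description of all possible sets $N(G)$, and as a first step, of the pairs of partitions that can lie in one such set \cite[Section 1.2]{Kra}. We answer both questions for partitions with a long first part. The following is proved as Theorem~\ref{th: signs}.

\begin{theo*}
Fix $m$ and let $n$ be sufficiently large. Let $\mathcal M$ be a set of partitions of $n$, each with first part at least $n-m$. Then $\mathcal M=N(G)$ for some graph $G$ if and only if $\mathcal M$ contains no hook.
\end{theo*}

In this range, then, the signs of the non-hook coefficients are completely independent of one another. The paper is organized as follows.

In Section~\ref{sec: bg} we fix notation and recall the changes of basis that we need.

In Section~\ref{sec: clique} we attach a large clique to a fixed graph $U$. The adjacencies between the two let us give each stable set of $U$ an arbitrary positive weight. Theorem~\ref{th: transfer} shows that the signs of the resulting weighted coloring functions reappear in the chromatic symmetric function of the whole graph.

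In Sections~\ref{sec: induced} and \ref{sec: signs} we prove the two main theorems by choosing these weights. The first choice makes the passage from the monomial basis to the elementary basis nearly diagonal, and the second does the same for the power sum basis.

Finally, in Section~\ref{sec: fin} we answer a question of Kravitz on Schur coefficients and pose some further questions.

\section{Background}\label{sec: bg}

In this section we collect notation and standard facts. We refer to \cite[Chapter 7]{EC2} for symmetric functions. All graphs are finite and simple, and $[k]=\{1,\ldots,k\}$.

A partition $\lambda\vdash k$ has size $|\lambda|=k$, length $\ell(\lambda)$, and conjugate $\lambda'$. We allow the empty partition of $0$. We write $\mu\le\lambda$ for dominance order, in which $\mu_1+\cdots+\mu_i\le\lambda_1+\cdots+\lambda_i$ for all $i$. Note that $\mu\le\lambda$ implies $\ell(\mu)\ge\ell(\lambda)$. The \emph{type} of a set partition is the partition formed by its block sizes.

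\begin{definition}
For $\nu\vdash k$ and $n\ge 2k$, let $\nu[n]=(n-k,\nu_1,\nu_2,\ldots)$.
\end{definition}

For large $n$, the partition $\nu[n]$ is a hook exactly when $\nu$ has no part larger than $1$.

The monomial, elementary, power sum, and Schur functions are denoted by $m_\lambda$, $e_\lambda$, $p_\lambda$, and $s_\lambda$. We write $[e_\lambda]F$ for the coefficient of $e_\lambda$ in $F$, and similarly for the other bases, and we set $\|F\|=\sum_\lambda|[e_\lambda]F|$. If $\lambda$ has $r_i$ parts equal to $i$, we put $r_\lambda=r_1!\,r_2!\cdots$ and $\tm_\lambda=r_\lambda m_\lambda$.

\begin{definition}[Stanley \cite{S95}]
The \emph{chromatic symmetric function} of a graph $G$ is
\[
X_G=\sum_\kappa\ \prod_{v\in V(G)}x_{\kappa(v)},
\]
where $\kappa$ runs over the proper colorings of $G$ by positive integers. We call $G$ \emph{$e$-positive} if $[e_\lambda]X_G\ge0$ for all $\lambda$.
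\end{definition}

A set of vertices is \emph{stable} if it contains no edge, and $\alpha(G)$ is the largest size of a stable set. A \emph{stable partition} is a partition of $V(G)$ into stable sets. A graph is \emph{split} if its vertex set is the union of a clique and a stable set.

\begin{lemma}[Stanley {\cite[Proposition 2.4]{S95}}]\label{lm: stable}
We have $X_G=\sum_\pi\tm_{\type(\pi)}$, where $\pi$ runs over the stable partitions of $G$.
\end{lemma}

\begin{lemma}[{\cite[Section 7.4]{EC2}}]\label{lm: em}
The coefficient $[m_\mu]e_\lambda$ is the number of $0$-$1$ matrices with row sums $\lambda$ and column sums $\mu$. It is $0$ unless $\mu\le\lambda'$, and it is $1$ if $\mu=\lambda'$. Consequently $[e_\lambda]m_\mu$ is $0$ unless $\lambda'\le\mu$, and it is $1$ if $\lambda'=\mu$.
\end{lemma}

By Newton's identities, $p_j$ equals $(-1)^{j-1}je_j$ plus a linear combination of products of two or more elementary symmetric functions. This gives the following.

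\begin{lemma}\label{lm: ep}
Let $\lambda,\nu\vdash k$. If $[e_\nu]p_\lambda\neq0$, then $\lambda=\nu$ or $\ell(\lambda)<\ell(\nu)$. Moreover,
\[
[e_\nu]p_\nu=(-1)^{k-\ell(\nu)}\nu_1\nu_2\cdots\nu_{\ell(\nu)}.
\]
\end{lemma}

\section{Graphs with a large clique}\label{sec: clique}

In this section we prove the transfer theorem on which both main results rest. Throughout, $U$ is a graph with vertex set $[u]$.

\begin{definition}
A \emph{weighting} of a finite set $V$ is a real function $w$ on the nonempty subsets of $V$. For $S\subseteq V$, let
\[
X_w(S)=\sum_{\pi}\Big(\prod_{I\in\pi}w(I)\Big)\tm_{\type(\pi)},
\]
where $\pi$ runs over the set partitions of $S$. In particular $X_w(\emptyset)=1$.
\end{definition}

If $w$ is $1$ on the stable sets of a graph and $0$ on the other sets, then $X_w(S)$ is the chromatic symmetric function of the subgraph induced by $S$.

\begin{definition}
A \emph{clique extension} of $U$ is a graph $G$ that contains $U$ as an induced subgraph and in which $Q=V(G)\setminus[u]$ is a clique.
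\end{definition}

\begin{lemma}\label{lm: support}
Let $G$ be a clique extension of $U$ with $n\ge2u$ vertices. If $[e_\lambda]X_G\ne0$, then $\lambda=\nu[n]$ for a partition $\nu$ with $|\nu|\le u$ and $\ell(\nu)\le\alpha(U)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lm: stable} and \ref{lm: em}, $G$ has a stable partition whose type $\mu$ satisfies $\lambda'\le\mu$. Each block contains at most one vertex of $Q$. Hence $\lambda_1=\ell(\lambda')\ge\ell(\mu)\ge n-u$ and $\ell(\lambda)=\lambda'_1\le\mu_1\le\alpha(U)+1$.
\end{proof}

\begin{ex}
Let $U$ consist of two nonadjacent vertices. Let $q_1$, $q_2$, and $q_{12}$ count the vertices of $Q$ that are not adjacent to $1$, not adjacent to $2$, and adjacent to neither. There are $q_{12}$ stable partitions of type $(3,1^{n-3})$ and $q_1q_2-q_{12}$ of type $(2,2,1^{n-4})$. Lemmas~\ref{lm: stable} and \ref{lm: em} give
\[
[e_{(n-2,2)}]X_G=2\,(n-4)!\,\big(q_1q_2-(n-2)q_{12}\big).
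\]
So this coefficient is negative exactly when the two non-neighborhoods are positively correlated in $Q$. For the claw we have $n=4$ and $q_1=q_2=q_{12}=1$, and the coefficient is $-2$.
\end{ex}

The next lemma extends this calculation to all coefficients, up to an error that comes from partitions $\nu$ of larger size.

\begin{lemma}\label{lm: limit}
For each large $n$, let $G_n$ be a clique extension of $U$ with $n$ vertices. Suppose that for every nonempty stable set $I$ of $U$, the proportion of vertices of the clique that have no neighbor in $I$ tends to a limit $f(I)$. Put $f(I)=0$ if $I$ is not stable. For $0\le k\le u$ define
\[
F_k=\sum_{S\subseteq[u],\ |S|=k}X_f(S),\qquad
\Gamma_{k,n}=\frac1{(n-k)!}\sum_{\nu\vdash k}\big([e_{\nu[n]}]X_{G_n}\big)\,e_\nu .
\]
Then there is a constant $C$, depending only on $u$, such that
\[
\limsup_{n\to\infty}\|\Gamma_{k,n}-F_k\|\le C\sum_{j=k+1}^u\|F_j\|.
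\]
\end{lemma}

\begin{proof}
Fix $\sigma\vdash k$ and let $\ell=\ell(\sigma)$. Let
\[
\sigma^+=(\sigma_1+1,\ldots,\sigma_\ell+1,1^{n-k-\ell}),
\]
a partition of $n$ with $n-k$ parts. We compute $[m_{\sigma^+}]X_{G_n}$ in two ways.

A stable partition of type $\sigma^+$ is determined by its $\ell$ blocks of size at least two. Each block has at most one vertex in the clique, so only $O(n^{\ell-1})$ of these partitions have such a block contained in $[u]$. The others are obtained by choosing a family of disjoint stable sets of $U$ with sizes $\sigma_1,\ldots,\sigma_\ell$, and adding to each set its own vertex of the clique with no neighbor in that set. The number of stable partitions of type $\sigma^+$ is therefore $n^\ell(A_\sigma+o(1))$, where $A_\sigma$ is the sum of $\prod_I f(I)$ over all such families. Note that $[m_\sigma]F_k=r_\sigma A_\sigma$ and $r_{\sigma^+}=r_\sigma\,(n-k-\ell)!$. Since $n^\ell(n-k-\ell)!/(n-k)!\to1$, Lemma~\ref{lm: stable} gives
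\begin{equation}\label{eq: mono}
\frac{[m_{\sigma^+}]X_{G_n}}{(n-k)!}\longrightarrow[m_\sigma]F_k .
\end{equation}

On the other hand, Lemma~\ref{lm: support} gives
\begin{equation}\label{eq: expand}
X_{G_n}=\sum_{j=0}^u(n-j)!\sum_{\nu\vdash j}\big([e_\nu]\Gamma_{j,n}\big)\,e_{\nu[n]} .
\end{equation}
For $\nu\vdash j$, the coefficient $[m_{\sigma^+}]e_{\nu[n]}$ counts $0$-$1$ matrices with $n-k$ columns whose first row contains $n-j$ ones. There are three cases.
\begin{enumerate}
\item If $j<k$, there is no such matrix.
\item If $j=k$, the first row consists of ones. Deleting it shows that the coefficient is $[m_\sigma]e_\nu$.
\item If $j>k$, there are at most $n^{j-k}$ ways to choose the zeros of the first row. The other rows can have ones only below these zeros or in the first $\ell$ columns. This leaves at most $u$ rows and at most $\ell+j-k\le u$ columns to fill, so the coefficient is at most $2^{u^2}n^{j-k}$.
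\end{enumerate}
For $j>k$ we have $(n-j)!\,n^{j-k}/(n-k)!\to1$. Taking the coefficient of $m_{\sigma^+}$ in \eqref{eq: expand} and comparing with \eqref{eq: mono}, we find that
\[
\big|[m_\sigma](\Gamma_{k,n}-F_k)\big|\le o(1)+2^{u^2+1}\sum_{j>k}\|\Gamma_{j,n}\| .
\]
This holds for every $\sigma\vdash k$, and the change of basis from $m$ to $e$ in degree $k$ does not depend on $n$. Writing $d_k=\limsup_n\|\Gamma_{k,n}-F_k\|$, we obtain $d_k\le C'\sum_{j>k}(\|F_j\|+d_j)$ with $C'$ depending only on $u$. The lemma follows by downward induction on $k$, starting from $d_u=0$.
\end{proof}

We now choose the adjacencies so that the error term is negligible and $F_k$ is dominated by the single set $S=[k]$.

\begin{theo}\label{th: transfer}
Let $w$ be a weighting of $[u]$ that is positive on the stable sets of $U$ and zero on all other sets. For every sufficiently large $n$ there is a Hamiltonian clique extension $G$ of $U$, with $n$ vertices, that has the following property. Whenever $0\le k\le u$ and $\nu\vdash k$ satisfy $[e_\nu]X_w([k])\ne0$,
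\[
\operatorname{sign}\,[e_{\nu[n]}]X_G=\operatorname{sign}\,[e_\nu]X_w([k]).
\]
Moreover, we may prescribe the neighborhoods in $U$ of any fixed number of vertices of the clique.
\end{theo}

\begin{proof}
Let $\Sigma(I)$ denote the sum of the elements of $I$. For a small $t>0$, put $g(I)=w(I)\,t^{\Sigma(I)}$, and assume that $\sum_Ig(I)<1/2$. Build $G_n$ from $U$ and a clique $Q$ of size $n-u$ as follows. For each nonempty stable set $I$, set aside $\lfloor g(I)(n-u)\rfloor$ vertices of $Q$ and join them to exactly the vertices of $[u]\setminus I$. Give the prescribed neighborhoods to further vertices of $Q$. Join all remaining vertices of $Q$ to all of $U$.

For large $n$ there are more than $u$ vertices of the last kind. A Hamiltonian cycle is obtained by alternating between these and the vertices of $U$, and then visiting the rest of $Q$.

The graphs $G_n$ satisfy the hypothesis of Lemma~\ref{lm: limit} with
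\[
f(I)=\sum_{J\supseteq I}g(J)=t^{\Sigma(I)}\big(w(I)+O(t)\big).
\]
Here and below the implied constants depend only on $u$ and $w$. It follows that $X_f(S)=t^{\Sigma(S)}(X_w(S)+O(t))$. Among the $k$-element sets $S$, the sum $\Sigma(S)$ is smallest only for $S=[k]$, where it equals $\binom{k+1}2$. Hence
\[
F_k=t^{\binom{k+1}2}\big(X_w([k])+O(t)\big).
\]
In particular $\|F_j\|=O\big(t^{\binom{k+1}2+1}\big)$ for $j>k$. Lemma~\ref{lm: limit} now gives
\[
\limsup_{n\to\infty}\Big\|\,t^{-\binom{k+1}2}\,\Gamma_{k,n}-X_w([k])\Big\|=O(t).
\]
Fix $t$ so small that, for every $k$, the left side is less than the absolute value of each nonzero $e$-coefficient of $X_w([k])$. Then $G=G_n$ has the required property for all large $n$.
\end{proof}

\section{Induced subgraphs of $e$-positive graphs}\label{sec: induced}

In this section we prove the first main theorem. Simply joining a large clique to a graph is not enough. For instance, no complete multipartite graph $K_{3,1,\ldots,1}$ with at least two parts is $e$-positive \cite{SvW, SWW}. The obstacle is one observed by Stanley \cite{S98}: in a Schur-positive graph, and so in an $e$-positive one, the types of the stable partitions are closed downward in dominance order. We therefore begin by enlarging the given graph to one that has stable partitions of all the types we need.

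\begin{lemma}\label{lm: host}
Let $H$ be a graph with $h\ge1$ vertices. There is a graph $U$ on $[h^2]$ that contains $H$ as an induced subgraph and has the following properties.
\begin{enumerate}
\item $\alpha(U)\le h$.
\item For every $k\le h^2$ and every $\sigma\vdash k$ with no part larger than $h$, the set $[k]$ has a partition of type $\sigma$ into stable sets of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join two distinct elements of $[h^2]$ whenever they are congruent modulo $h$. Then add the edges of a copy of $H$ on the vertices $(i-1)h+i$, for $1\le i\le h$. These vertices lie in different residue classes, so the copy is induced. The $h$ residue classes are cliques, which gives item 1.

The ends of every edge differ by at least $h$, so any set of at most $h$ consecutive integers is stable. Cutting $[k]$ into intervals of lengths $\sigma_1,\sigma_2,\ldots$ gives item 2.
\end{proof}

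\begin{theo}\label{th: induced}
Let $H$ be any graph. For every sufficiently large $n$, there is a connected $e$-positive graph with $n$ vertices that contains $H$ as an induced subgraph.
\end{theo}

\begin{proof}
Take $h$ and $U$ as in Lemma~\ref{lm: host}. For a small $\delta>0$, let $w(I)=\delta^{\binom{|I|}2}$ if $I$ is stable in $U$, and let $w(I)=0$ otherwise. Then for $k\le h^2$,
\[
X_w([k])=\sum_{\sigma\vdash k}\delta^{\,b(\sigma)}M_\sigma\,\tm_\sigma,
\qquad b(\sigma)=\sum_i\binom{\sigma_i}2,
\]
where $M_\sigma$ is the number of partitions of $[k]$ of type $\sigma$ into stable sets.

Moving one unit from a part of $\sigma$ to another part that is at least as large increases $b(\sigma)$. Hence $b$ is strictly increasing in dominance order. By Lemma~\ref{lm: em}, only the terms with $\sigma\ge\nu'$ contribute to the coefficient of $e_\nu$, and so
\[
[e_\nu]X_w([k])=\delta^{\,b(\nu')}\big(r_{\nu'}M_{\nu'}+O(\delta)\big).
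\]
If $\ell(\nu)\le h$, then $M_{\nu'}>0$ by Lemma~\ref{lm: host}. We may thus fix $\delta$ so that $[e_\nu]X_w([k])>0$ whenever $\nu\vdash k\le h^2$ and $\ell(\nu)\le h$.

Let $G$ be the graph given by Theorem~\ref{th: transfer}. It is connected and contains $H$ as an induced subgraph. The coefficient $[e_{\nu[n]}]X_G$ is positive whenever $|\nu|\le h^2$ and $\ell(\nu)\le h$. By Lemma~\ref{lm: support}, all other coefficients are zero.
\end{proof}

\begin{coro}
The only class of graphs that is closed under induced subgraphs and contains every connected $e$-positive graph is the class of all graphs.
\end{coro}

Every $e$-positive symmetric function is Schur-positive, so Theorem~\ref{th: induced} and its corollary hold for Schur-positivity as well.

\section{Sets of negative coefficients}\label{sec: signs}

In this section we prove the second main theorem. We take $U$ to have no edges, so that every positive weighting is allowed in Theorem~\ref{th: transfer}. The task is to find one positive weighting $w$ for which all non-hook coefficients receive prescribed signs at once.

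It is easier to control the power sum coefficients. For a weighting $z$ of $V$, whose values may have either sign, and for $S\subseteq V$, put
\[
Y_z(S)=\sum_\pi\prod_{B\in\pi}z(B)\,p_{|B|},
\]
where $\pi$ runs over the set partitions of $S$. The link with $X_w$ is the classical relation between moments and cumulants. When $w$ comes from a graph, it gives Stanley's power sum expansion \cite[Theorem 2.6]{S95}.

\begin{lemma}\label{lm: cumulant}
Define $w(I)=\sum_\pi\prod_{B\in\pi}z(B)$, where $\pi$ runs over the set partitions of $I$. Then $X_w(S)=Y_z(S)$ for all $S\subseteq V$.
\end{lemma}

\begin{proof}
The product $\prod_{B\in\pi}p_{|B|}$ is the sum of $\prod_{v\in S}x_{\kappa(v)}$ over the colorings $\kappa$ of $S$ that are constant on each block of $\pi$. So in $Y_z(S)$, a coloring is weighted by the sum of $\prod_{B\in\pi}z(B)$ over all $\pi$ that refine its partition into color classes. This sum is the product of $w(I)$ over the color classes $I$, which is the weight of the same coloring in $X_w(S)$.
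\end{proof}

We will choose $z$ one vertex at a time. The next lemma shows that each new vertex brings enough freedom. For a finite set $D$ of positive integers, let $\Lambda_D^i$ be the span of the $p_\lambda$ with $\lambda\vdash i$ and all parts in $D$. Let $\rho_D$ be the ring homomorphism that fixes $p_s$ for $s\in D$ and sends every other $p_s$ to $0$. A statement holds for \emph{generic} $z$ if it holds outside the zero set of some nonzero polynomial in the values $z(B)$.

\begin{lemma}\label{lm: span}
Let $i\ge0$ and suppose that $|V|\ge i+|D|-1$. For generic weightings $z$ of $V$, the functions $\rho_D(Y_z(S))$, with $S\subseteq V$ and $|S|=i$, span $\Lambda_D^i$.
\end{lemma}

\begin{proof}
We use induction on $i+|D|$. If $i=0$, then $Y_z(\emptyset)=1$ spans. If $i>0$ and $D$ is empty, the space is zero. So assume that $i>0$, choose $s\in D$, and note that $|V|\ge i$. Spanning amounts to the nonvanishing of a minor whose entries are polynomials in the values of $z$. It is therefore enough to find one weighting that works.

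Choose $x\in V$. Since $|V\setminus\{x\}|\ge i+|D\setminus\{s\}|-1$, the induction hypothesis gives the following for generic weightings of $V\setminus\{x\}$.
\begin{enumerate}
\item[(a)] The functions $\rho_{D\setminus\{s\}}(Y_z(S))$, with $S\subseteq V\setminus\{x\}$ and $|S|=i$, span $\Lambda^i_{D\setminus\{s\}}$.
\end{enumerate}
If $s>i$, then $\rho_D$ and $\rho_{D\setminus\{s\}}$ agree in degree $i$, and we are done.

Otherwise, choose $B\subseteq V$ with $x\in B$ and $|B|=s$. Since $|V\setminus B|\ge(i-s)+|D|-1$, the following also holds for generic weightings of $V\setminus\{x\}$.
\begin{enumerate}
\item[(b)] The functions $\rho_D(Y_z(T))$, with $T\subseteq V\setminus B$ and $|T|=i-s$, span $\Lambda_D^{i-s}$.
\end{enumerate}
Take a weighting of $V\setminus\{x\}$ that satisfies both (a) and (b). Extend it to $V$ by setting $z(B)=1$, and $z(B')=0$ for every other set $B'$ that contains $x$. Then $Y_z(T\cup B)=p_sY_z(T)$ for all $T\subseteq V\setminus B$.

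By (b), the span of the functions $\rho_D(Y_z(S))$ contains $p_s\Lambda_D^{i-s}$. This is the kernel of the map $\rho_{D\setminus\{s\}}\colon\Lambda^i_D\to\Lambda^i_{D\setminus\{s\}}$. By (a), the span also maps onto $\Lambda^i_{D\setminus\{s\}}$. Hence it is all of $\Lambda_D^i$.
\end{proof}

\begin{lemma}\label{lm: p signs}
Let $m\ge1$, and assign a sign to each partition of size at most $m$ that has a part larger than $1$. There is a weighting $z$ of $[m]$, positive on singletons, such that for every such partition $\lambda$ the coefficient $[p_\lambda]Y_z([|\lambda|])$ is nonzero and has the assigned sign.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Suppose $z$ has been chosen on the subsets of $[m-1]$. The conditions it satisfies are strict inequalities. After a small perturbation, we may therefore assume that it also satisfies the conclusion of Lemma~\ref{lm: span} with
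\[
V=[m-1],\qquad D=[j],\qquad i=m-j,
\]
for each $j=2,\ldots,m$. The lemma applies because $|V|=i+|D|-1$.

Set $z(\{m\})=1$. Sorting set partitions by the block that contains $m$ gives
\begin{equation}\label{eq: last}
Y_z([m])=p_1Y_z([m-1])+\sum_{j=2}^m\ \sum_{\substack{S\subseteq[m-1]\\ |S|=m-j}}z([m]\setminus S)\;p_jY_z(S).
\end{equation}
The numbers $z([m]\setminus S)$ in the double sum have not yet been chosen, and they do not affect $Y_z([k])$ for $k<m$. So the double sum can be made equal to any element of the span $W$ of the functions $p_jY_z(S)$ that occur in it.

We claim that $W$ contains $p_\lambda$ for every $\lambda\vdash m$ with $\lambda_1\ge2$. We use downward induction on $j=\lambda_1$. Write $p_\lambda=p_jp_\tau$, so that $p_\tau\in\Lambda_{[j]}^{m-j}$. By Lemma~\ref{lm: span}, some linear combination of the $Y_z(S)$ with $|S|=m-j$ equals $p_\tau$ plus multiples of power sums $p_\mu$ with $\mu_1>j$. After multiplication by $p_j$, these extra terms lie in $W$ by induction. Hence $p_\lambda\in W$.

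By the claim, the coefficients of all these $p_\lambda$ in \eqref{eq: last} can be given any values we like.
\end{proof}

A rescaling now makes the weights $w$ positive and turns the signs of power sum coefficients into signs of $e$-coefficients.

\begin{lemma}\label{lm: e signs}
Let $\mathcal N$ be a set of partitions, each of size at most $m$ and with a part larger than $1$. There is a positive weighting $w$ of $[m]$ such that, for all $\nu\vdash k\le m$, the coefficient $[e_\nu]X_w([k])$ is negative if $\nu\in\mathcal N$ and positive otherwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm: p signs}, there is a weighting $z$, positive on singletons, such that for all $\nu\vdash k\le m$ the number
\[
(-1)^{k-\ell(\nu)}\,[p_\nu]Y_z([k])
\]
is negative if $\nu\in\mathcal N$ and positive otherwise. For $\nu=(1^k)$ this is automatic, since the number is then $z(\{1\})\cdots z(\{k\})$.

For $\varepsilon>0$, put $z_\varepsilon(B)=\varepsilon^{|B|-1}z(B)$, and let $w_\varepsilon$ be the weighting obtained from $z_\varepsilon$ in Lemma~\ref{lm: cumulant}. As $\varepsilon\to0$ we have $w_\varepsilon(I)\to\prod_{x\in I}z(\{x\})$, so $w_\varepsilon$ is positive for small $\varepsilon$. Also,
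\[
X_{w_\varepsilon}([k])=Y_{z_\varepsilon}([k])=\sum_{\lambda\vdash k}\varepsilon^{\,k-\ell(\lambda)}\big([p_\lambda]Y_z([k])\big)\,p_\lambda .
\]
By Lemma~\ref{lm: ep},
\[
[e_\nu]X_{w_\varepsilon}([k])=\varepsilon^{\,k-\ell(\nu)}\Big((-1)^{k-\ell(\nu)}\,\nu_1\cdots\nu_{\ell(\nu)}\,[p_\nu]Y_z([k])+O(\varepsilon)\Big).
\]
So $w=w_\varepsilon$ has the required signs when $\varepsilon$ is small enough.
\end{proof}

\begin{theo}\label{th: signs}
For every $m\ge1$ there is an $n_0$ with the following property. Let $n\ge n_0$, and let $\mathcal M$ be a set of partitions of $n$, each with first part at least $n-m$. Then the following are equivalent.
\begin{enumerate}
\item $\mathcal M$ contains no hook.
\item $\mathcal M=N(G)$ for some graph $G$.
\item $\mathcal M=N(G)$ for some Hamiltonian split graph $G$ with $n$ vertices.
\end{enumerate}
\end{theo}

\begin{proof}
Item 3 clearly implies item 2, and item 2 implies item 1 by Theorem~\ref{th: kravitz}.

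Suppose item 1 holds and $n\ge2m$. Then $\mathcal M=\{\nu[n]:\nu\in\mathcal N\}$ for a set $\mathcal N$ as in Lemma~\ref{lm: e signs}. There are finitely many such sets $\mathcal N$, so it suffices to treat each one for all large $n$.

Let $U$ be the graph on $[m]$ with no edges, and let $w$ be the weighting from Lemma~\ref{lm: e signs}. Theorem~\ref{th: transfer} gives a Hamiltonian clique extension $G$ of $U$, which is a split graph. For $|\nu|\le m$, the coefficient $[e_{\nu[n]}]X_G$ is negative if $\nu\in\mathcal N$ and positive otherwise. By Lemma~\ref{lm: support}, all other coefficients are zero. Hence $N(G)=\mathcal M$.
\end{proof}

The main tool in \cite{DSvW, Zheng, Tom} is Wolfgang's criterion, which says that a connected $e$-positive graph can be partitioned into connected sets of any prescribed sizes \cite{W97}. A Hamiltonian graph always has such partitions. So the criterion detects none of the negative coefficients in Theorem~\ref{th: signs}.

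We record two consequences. The first says that none of the inequalities in this range can be left out of a test for $e$-positivity.

\begin{coro}
Let $\nu$ be a partition with a part larger than $1$. For all large $n$, there is a connected graph whose only negative $e$-coefficient is that of $e_{\nu[n]}$.
\end{coro}

The second shows that the stars excluded from $e$-positive trees already occur in $e$-positive split graphs.

\begin{coro}
Every split graph, and in particular every star, is an induced subgraph of a connected $e$-positive split graph.
\end{coro}

\begin{proof}
Let the vertex set of $H$ be the disjoint union of a clique $K$ and a stable set of size at most $m$. Identify the stable set with a subset of $[m]$. Repeat the proof of Theorem~\ref{th: signs} with $\mathcal N=\emptyset$, using the last sentence of Theorem~\ref{th: transfer} to give $|K|$ vertices of the clique the neighborhoods that the vertices of $K$ have in that subset.
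\end{proof}

\section{Further Avenues}\label{sec: fin}

We have shown that $e$-positivity places no restriction on induced subgraphs, and that hooks are the only restriction on the signs of coefficients with a long first part. We close with some directions that remain.

The first concerns Schur coefficients. Kaliszewski proved that $[s_\mu]X_G\ge0$ for every graph $G$ when $\mu$ is a hook \cite{Kal}, and Kravitz asked what happens for the other partitions \cite[Section 1.2]{Kra}. Stanley's dominance argument from \cite{S98} gives a short answer.

\begin{prop}
If $\mu$ is not a hook, then $[s_\mu]X_G<0$ for some complete multipartite graph $G$.
\end{prop}

\begin{proof}
Moving one unit from the last part of $\mu$ that exceeds $1$ to the first part gives a partition $\lambda>\mu$ with $\ell(\lambda)=\ell(\mu)$. Choose $\lambda$ minimal in dominance order with these two properties. Any $\tau$ with $\mu<\tau\le\lambda$ has the same length as $\mu$, and so equals $\lambda$.

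Let $G$ be the complete multipartite graph with parts of sizes $\lambda_1,\lambda_2,\ldots$. Every stable partition of $G$ refines its partition into parts. Hence $[s_\tau]X_G=0$ unless $\tau\le\lambda$, and $[s_\lambda]X_G=r_\lambda$. A proper refinement has more than $\ell(\mu)$ blocks, so no stable partition has type $\mu$. Therefore
\[
0=[m_\mu]X_G=[s_\mu]X_G+r_\lambda\,[m_\mu]s_\lambda .
\]
The Kostka number $[m_\mu]s_\lambda$ is positive because $\mu<\lambda$.
\end{proof}

The rescaling in Lemma~\ref{lm: e signs} is special to the elementary basis, so it does not tell us which Schur coefficients can be negative together.

\begin{quest}
Does Theorem~\ref{th: signs} hold for Schur coefficients, with partitions that have at least $n-m$ parts?
\end{quest}

The proof of Theorem~\ref{th: induced} produces very large and very dense graphs. It is natural to ask whether this can be avoided.

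\begin{quest}
Is every graph with $h$ vertices an induced subgraph of an $e$-positive graph whose order is polynomial in $h$? Do triangle-free $e$-positive graphs have bounded degree?
\end{quest}

Finally, Theorem~\ref{th: induced} shows that Theorem~\ref{th: tom} cannot be explained by the induced star at the cut vertex. It depends on the whole graph falling apart there. The one case left open by Tom is thus of interest for all graphs, and not only for trees.

\begin{quest}
Is there a connected $e$-positive graph with a vertex whose deletion leaves four components?
\end{quest}

A negative answer would prove Conjecture~\ref{conj: four}.

\begin{thebibliography}{99}

\bibitem{DFvW} S.~Dahlberg, A.~Foley, and S.~van Willigenburg, Resolving Stanley's $e$-positivity of claw-contractible-free graphs, \emph{J. Eur. Math. Soc.} 22 (2020), 2673--2696.

\bibitem{DSvW} S.~Dahlberg, A.~She, and S.~van Willigenburg, Schur and $e$-positivity of trees and cut vertices, \emph{Electron. J. Combin.} 27(1) (2020), \#P1.2.

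\bibitem{FHM} A.~M. Foley, C.~T. Ho\`ang, and O.~D. Merkel, Classes of graphs with $e$-positive chromatic symmetric function, arXiv:1808.03391.

\bibitem{Hik} T.~Hikita, A proof of the Stanley--Stembridge conjecture, \emph{J. Amer. Math. Soc.} (2026), doi:10.1090/jams/1090.

\bibitem{Kal} R.~Kaliszewski, Hook coefficients of chromatic functions, \emph{J. Comb.} 6 (2015), 327--337.

\bibitem{Kra} N.~Kravitz, $e$-positive partitions for chromatic symmetric functions, arXiv:2606.10176.

\bibitem{SvW} E.~Shelburne and S.~van Willigenburg, A Schur-positivity classification for complete multipartite graphs, arXiv:2604.26158.

\bibitem{S95} R.~P. Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111 (1995), 166--194.

\bibitem{S98} R.~P. Stanley, Graph colorings and related symmetric functions: ideas and applications, \emph{Discrete Math.} 193 (1998), 267--286.

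\bibitem{EC2} R.~P. Stanley, \emph{Enumerative Combinatorics, Volume 2}, Cambridge University Press, 1999.

\bibitem{SWW} A.~Y. Sun, D.~G.~L. Wang, and W.~Z.~Y. Wang, An $e$-positive classification for complete multipartite graphs, arXiv:2607.19110.

\bibitem{Tom} F.~Tom, Graphs missing a connected partition, arXiv:2409.12934.

\bibitem{W97} H.~L. Wolfgang, \emph{Two interactions between combinatorics and representation theory: monomial immanants and Hochschild cohomology}, Ph.D. thesis, Massachusetts Institute of Technology, 1997.

\bibitem{Zheng} K.~Zheng, On the $e$-positivity of trees and spiders, arXiv:2008.05038.

\end{thebibliography}

\end{document}
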